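\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}[1]{\mathcal{H}_+^{#1}}
\newcommand{\BS}{\mathrm{B\!S}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\lc}{\mathsf{L\!C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title{Exact exponents in moment and tail comparisons\\ for sums of asymmetric random variables}
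\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\BS_1,\dots,\BS_n$ be independent standardized Bernoulli variables with parameter $p=1-q$, let $c_i\ge0$, and let $s^{(m)}:=(\frac1n\sum c_i^{2m})^{1/(2m)}$. Pinelis found the least $m$ for which
$$\E f(c_1\BS_1+\dots+c_n\BS_n)\le\E f\big(s^{(m)}(\BS_1+\dots+\BS_n)\big)$$
holds for the functions $f(x)=(x-t)_+^3$. We replace the power $3$ by an arbitrary $\al>0$. No $m$ works if $\al<2$. If $\al\ge2$ and $p\le\frac12$, the exact condition is
$$\frac1{2m-1}\le\inf_{z>0}\int_0^1\big(p(1+zr)^{\al-2}+q(1-zr)_+^{\al-2}\big)\,dr,$$
and it also characterizes Schur-concavity in $(c_1^{2m},\dots,c_n^{2m})$. The same is true for $p>\frac12$, except in the region $2<\al<3$, $p<1/(\al-1)$. There we show that the formula can fail, and we find the exact condition for Schur-concavity.

We also determine the least $m$ for which tail probabilities are dominated, up to a constant factor, by the log-concave majorant of the binomial tail. It is asymptotic to $\frac12\ln\frac1p$ as $p\downarrow0$, whereas the previously known bound requires $m\sim1/(2\sqrt p)$, and the factor can be taken to be absolute. The inequalities hold for supermartingales with differences of bounded asymmetry.
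\end{abstract}

\noindent\emph{AMS subject classifications:} 60E15, 60G42, 60G50.\\
\emph{Keywords:} generalized moments, Schur-concavity, binomial domination, supermartingales, tail probabilities.

\tableofcontents

\section{Introduction}\label{intro}

Consider a sum $c_1\vp_1+\dots+c_n\vp_n$ of independent random signs with nonnegative weights. By the work of Whittle \cite{whittle} and Eaton \cite{eaton}, many of its generalized moments can only increase when all the weights are replaced by their quadratic mean. To say which ones, for $\al\in(0,\infty)$ let $\HH\al$ consist of the real-valued functions
$$f(x)=\int(x-t)_+^\al\,\mu(dt),\qquad \mu\ge0,$$
where $x_+:=\max(x,0)$ and $0^0:=0$. Let $\HH\infty$ consist of the real-valued mixtures of the functions $e^{\la x}$, $\la>0$. These classes are shift-invariant and shrink as $\al$ grows. The Whittle--Eaton inequality holds on $\HH3$.

Moment comparisons give tail comparisons as follows. Write $x\mapsto\P^\lc(\eta\ge x)$ for the least log-concave majorant of the tail function of a random variable (r.v.) $\eta$.

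\begin{theorem}[Pinelis \cite{pin98,pin99}]\label{th:device}
Let $0<\al<\infty$. If $\E f(\xi)\le\E f(\eta)$ for all $f\in\HH\al$, then
$$\P(\xi\ge x)\le c_{\al,0}\P^\lc(\eta\ge x)\quad\forall x\in\R,\qquad c_{\al,0}:=\Gamma(\al+1)(e/\al)^\al.$$
\end{theorem}

Such bounds contain the factor that is missing from exponential bounds; compare Talagrand \cite{tal}. For skewed summands, Bentkus \cite{bent} obtained binomial domination on $\HH2$, with all the upper bounds on the summands replaced by the largest one. Pinelis \cite{pin07} showed that a power mean suffices when the asymmetry is bounded. Let $p\in(0,1)$ and $q:=1-p$. Let $\BS_1,\BS_2,\dots$ be independent, each equal to $\sqrt{q/p}$ with probability $p$ and to $-\sqrt{p/q}$ with probability $q$. For $m\ge1$ and $c_1,\dots,c_n\ge0$, put
$$s^{(m)}:=\Big(\frac1n\sum_{i=1}^nc_i^{2m}\Big)^{1/(2m)},\qquad T_n:=s^{(m)}(\BS_1+\dots+\BS_n).$$

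\begin{theorem}[Pinelis \cite{pin07}]\label{th:old}
The inequality
\begin{equation}\label{eq:main}
\E f(c_1\BS_1+\dots+c_n\BS_n)\le\E f(T_n)
\end{equation}
holds for all $f\in\HH3$, all $n$ and all $c_i\ge0$ if and only if $m\ge m_*(p)$. Here $m_*(p):=(1+p+2p^2)/(2\sqrt{pq}+4p^2)$ for $p\le\frac12$, and $m_*(p):=1$ for $p\ge\frac12$.
\end{theorem}

In \cite{pin07} this is stated for the closure of the class obtained by adding nondecreasing affine functions to $\HH3$, which is an equivalent form. That paper also announces, without proof, the exact exponent $m_{\mathsf{exp}}(p)$ for exponential moments. As $p\downarrow0$, one has $m_*(p)\sim1/(2\sqrt p)$ and $m_{\mathsf{exp}}(p)\sim\frac12\ln\frac1p$. So one has had to choose between a tail bound with the missing factor and a tail bound with a good exponent.

Later work on such moment comparisons has concentrated on symmetric summands and on squared weights; see, for example, \cite{ht,jak,cs,gq}. Majorization of other powers of the weights appears in Yu \cite{yu}, for positive summands with a density. We know of no improvement of Theorem~\ref{th:old}.

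This paper makes two improvements. First, the exact exponent is found for the classes $\HH\al$ of all orders, apart from one explicit region of left-skewed cases, where it is found for Schur-concavity. Second, the choice just described is shown to be unnecessary: the binomial tail bound holds with an absolute constant for all $m\ge m_{\mathsf{exp}}(p)$, and with no constant for smaller $m$.

The reduction to two summands follows \cite{pin07}. The piecewise polynomial calculations used there for $\al=3$ are replaced by the study of a hypothetical extremal point in dual variables. The duality is the one known for higher-order risk measures \cite{dpr,ps}. The tail bound combines exponential tilting and Esseen's Fourier method \cite{esseen} with a stability estimate for exponential moments.

\section{Statements of basic results and discussion}\label{results}

Throughout, $m\in[1,\infty)$. For $z>0$, define
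\begin{align*}
K_\al(z)&:=\int_0^1\big(p(1+zr)^{\al-2}+q(1-zr)_+^{\al-2}\big)\,dr\\
&\phantom{:}=\frac{p\big((1+z)^{\al-1}-1\big)+q\big(1-(1-z)_+^{\al-1}\big)}{(\al-1)z}\qquad(2\le\al<\infty),\\
K_\infty(z)&:=\frac{p(e^z-1)+q(1-e^{-z})}{z},
\end{align*}
and then
\begin{equation}\label{eq:m}
\ka_\al:=\inf_{z>0}K_\al(z)\in[p,1],\qquad m_\al(p):=\frac12+\frac1{2\ka_\al}.
\end{equation}
The exceptional region is
$$\TT:=\Big\{(\al,p)\colon 2<\al<3,\ \frac12<p<\frac1{\al-1}\Big\}.$$

Let $(S_i)$ be a supermartingale with $S_0\le0$ and differences $X_i:=S_i-S_{i-1}$. We call it \emph{admissible}, for $p$ and non-random $c_1,\dots,c_n\ge0$, if for each $i\le n$ one of the following holds almost surely:
\begin{gather}
X_i\le c_i\sqrt{q/p}\quad\text{and}\quad\Var_{i-1}X_i\le c_i^2;\label{eq:adm1}\\
-A_{i-1}\le X_i\le B_{i-1},\quad A_{i-1}B_{i-1}\le c_i^2,\quad B_{i-1}/A_{i-1}\le q/p.\label{eq:adm2}
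\end{gather}
Here the subscript $i-1$ on $\Var$ or $\E$ denotes conditioning on the past, and $A_{i-1},B_{i-1}$ are positive r.v.'s determined by the past. These are the conditions used in \cite{pin07}.

\begin{theorem}\label{th:main}
Let $\al\in[2,\infty]$ and $p\in(0,1)$, with $(\al,p)\notin\TT$. Then the following five conditions are equivalent.
\begin{enumerate}[\rm(I)]
\item $m\ge m_\al(p)$.
\item Inequality \eqref{eq:main} holds for all $f\in\HH\al$, all $n$, and all $c_i\ge0$.
\item Inequality \eqref{eq:main} holds for all $f\in\HH\al$, $n=2$, and all $c_1,c_2\ge0$.
\item For all $f\in\HH\al$ and all $n$, the left side of \eqref{eq:main} is a Schur-concave function of $(c_1^{2m},\dots,c_n^{2m})$.
\item $\E f(S_n)\le\E f(T_n)$ for all $f\in\HH\al$, all $n$, all $c_i\ge0$, and all admissible supermartingales.
\end{enumerate}
Moreover, $m_\al(p)=1$ whenever $p\ge\max(\frac12,\frac1{\al-1})$.
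\end{theorem}

The order $\al=2$ cannot be lowered.

\begin{proposition}\label{prop:below2}
If $0<\al<2$, then {\rm(III)} is false for all $p$ and $m$.
\end{proposition}

\begin{remark}\label{rem:values}
Minimizing $K_\al$ gives
\begin{align*}
m_2(p)&=\frac{1+p}{2p}&&(0<p<1),\\
m_3(p)&=\frac12+\frac1{2(p+\sqrt{pq})}=m_*(p)&&(0<p\le\tfrac12),\\
m_\al(\tfrac12)&=\frac12+\Big(\frac{\al-2}{\al-1}\Big)^{\al-2}&&(2<\al\le3).
\end{align*}
Thus Theorem~\ref{th:old} is the case $\al=3$. The last line continues the Whittle--Eaton inequality below the third order. For fixed $\al\in(2,\infty)$, the substitution $z=wp^{-1/(\al-1)}$ gives
$$m_\al(p)\sim\frac12\Big(\frac{(\al-2)^{\al-2}}p\Big)^{1/(\al-1)}\qquad(p\downarrow0).$$
The value $m_\infty(p)$ is the exponent $m_{\mathsf{exp}}(p)$ announced in \cite{pin07}. Since $1/K_\infty(z)\le(1+z)/(q+pe^z)$, it satisfies
$$m_\infty(p)\le1+\tfrac12\ln\tfrac1p.$$
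The choice $z=\ln\frac1p-\ln\ln\frac1p$ shows that this bound is asymptotically exact.
\end{remark}

Condition (I) is what one obtains by testing \eqref{eq:main} on two nearly equal weights. It is natural to conjecture that this test is always decisive. The next theorem shows that it is not, and supplies the correct test for Schur-concavity.

\begin{theorem}\label{th:T}
Let $2<\al<3$ and $j:=1/(\al-2)$.
\begin{enumerate}[\rm(i)]
\item For every $p\in(0,1)$, condition {\rm(IV)} holds if and only if $m\ge\tilde m_\al(p)$, where $\tilde m_\al(p)$ is the least $m\ge1$ such that
\begin{equation}\label{eq:H}
\frac{(1-c)^{1+j}}{(p(1-\tau))^j}+\frac{c^{1+j}}{(q+p\tau)^j}\le\frac1{(p+q\tau)^j}
\quad\text{for all }c\in(0,1),\ \tau:=c^{2m-1}.
\end{equation}
One has $\tilde m_\al(p)=1$ if and only if $p\ge1/(\al-1)$.
\item There is a $p$ with $(\al,p)\in\TT$ such that $m_\al(p)=1$ and yet {\rm(III)} fails for $m=1$.
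\end{enumerate}
\end{theorem}

Inside $\TT$, the proofs show that the exact exponent for (II) lies in $[m_\al(p),\tilde m_\al(p)]$. We do not determine it there.

\section{Applications}\label{appls}

Let $M_n:=\max_{0\le i\le n}S_i$. Stopping $(S_i)$ when it first reaches a level $x$ preserves admissibility. So Theorems~\ref{th:main} and~\ref{th:device} yield the following bound.

\begin{corollary}\label{cor:tail}
Let $2\le\al<\infty$, $(\al,p)\notin\TT$, and $m\ge m_\al(p)$. Then every admissible supermartingale satisfies
$$\P(M_n\ge x)\le c_{\al,0}\P^\lc(T_n\ge x)\quad\forall x\in\R.$$
\end{corollary}

For $p>\frac12$ one can take $m=1$ and $\al=1+1/p$, which lowers the constant $c_{3,0}$ of \cite{pin07} at no cost. For $p<\frac12$, a larger $\al$ permits a smaller exponent. However, $c_{\al,0}\sim\sqrt{2\pi\al}$, so the corollary gives nothing in the limit $\al\to\infty$. A separate argument reaches the endpoint.

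\begin{theorem}\label{th:tail}
Let $p\in(0,1)$. If $m\ge m_\infty(p)$, then every admissible supermartingale satisfies
\begin{equation}\label{eq:tail}
\P(M_n\ge x)\le100\,\P^\lc(T_n\ge x)\quad\forall x\in\R.
\end{equation}
If $m<m_\infty(p)$, then \eqref{eq:tail} is false with any constant $C(p,m)$ in place of $100$, even for the tails of $c_1\BS_1+\dots+c_n\BS_n$.
\end{theorem}

For example, at $p=10^{-4}$ the required exponent drops from $m_*(p)\approx50$ to $m_\infty(p)\approx3.7$. The constant $100$ is not claimed to be optimal.

\section{Proofs}\label{proofs}

\subsection{Statements of lemmas and proofs of the main results}\label{proofs1}

We first state the lemmas and derive the theorems from them. Subsection~\ref{proofs2} proves the lemmas. Put
$$\g:=2m-1,\qquad \xi_i:=\sqrt{pq}\,\BS_i\in\{-p,q\}.$$
Then (I) reads $\g\ka_\al\ge1$. By scaling, $\xi_i$ may replace $\BS_i$ in (II)--(IV).

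\begin{lemma}[cf.\ \cite{bent,pin07}]\label{lem:superm}
If $(S_i)$ is admissible and $f\in\HH2$, then $\E f(S_n)\le\E f(c_1\BS_1+\dots+c_n\BS_n)$.
\end{lemma}

\begin{lemma}\label{lem:nec}
For all $\al\in[2,\infty]$ and $p\in(0,1)$, {\rm(III)} implies {\rm(I)}.
\end{lemma}

For $2\le\al<\infty$, let $k:=\al-2$ and $g(w):=w_+^{k+1}$. For $c\in(0,1)$ and $u\in\R$, let
\begin{align*}
N=N(c,u)&:=q\,[g(u+1)-g(u)]+p\,[g(u+1+c)-g(u+c)],\\
D=D(c,u)&:=q\,[g(u+c)-g(u)]+p\,[g(u+1+c)-g(u+1)].
\end{align*}
Given also $\tau\in(0,1)$, let
$$p_0:=p(1-\tau),\quad p_1:=p+q\tau,\quad Y:=u+\Ber(p_1),\quad Z:=u+c+\Ber(p_0),$$
where $\Ber(r)$ equals $1$ with probability $r$ and $0$ otherwise. Then
\begin{equation}\label{eq:YZ}
D-\tau N=\E g(Z)-\E g(Y).
\end{equation}

\begin{lemma}\label{lem:crit}
Let $2\le\al<\infty$. Condition {\rm(IV)} is equivalent to
\begin{equation}\label{eq:crit}
c^\g N(c,u)\le D(c,u)\quad\text{for all }c\in(0,1),\ u\in\R.
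\end{equation}
This holds if $\g\ge1/p$. It holds for all $\g\ge1$ if $\al\ge3$ and $p\ge\frac12$. If it holds with $\g=1$ for some $p$, then it does so for all larger $p$.
\end{lemma}

For $2<\al<\infty$, let $j:=1/k$ and
$$\omega(a,b):=a^{1+j}b^{-j},\qquad J(a,b):=\omega(a,b)+\omega(1-a,1-b).$$

\begin{lemma}\label{lem:dual}
Fix $c,\tau\in(0,1)$. If $\tau N(c,u)\le D(c,u)$ for all $u$, then $J(a,p_0)\le J(a+c,p_1)$ for all $a\in(p_0,1-c]$.
\end{lemma}

\begin{lemma}\label{lem:contact}
Let $2<\al<\infty$ and $p\le\frac12$, and suppose that \eqref{eq:crit} fails for $\g=1/\ka_\al$. Then there are $\g>1$ and $\delta\in(0,1]$ with the following properties. Writing $T:=\g t$, the function
$$F(t):=\omega\big(\coth t+\delta,\ \coth T-(q-p)\big)-\omega\big(\coth t-\delta,\ \coth T+(q-p)\big)$$
has a local minimum at some $t>0$. At that point, the quantities defined by
\begin{equation}\label{eq:xy}
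\tanh x=\delta\tanh t,\quad \tanh y=(q-p)\tanh T,\quad s:=x+y,\quad v:=js
\end{equation}
satisfy $0<x\le t$, $y\ge0$, and $x\le v+y$.
\end{lemma}

The next lemma will exclude such a minimum. Put
$$\ell(u):=\ln\frac{\sinh u}u,\qquad \chi(u):=u\ell'(u)=u\coth u-1,\qquad\ell(0)=\chi(0):=0.$$

\begin{lemma}\label{lem:hyp}
Let $0<x\le t<T$, $y\ge0$, $v>0$, and $x\le v+y$. Put $s:=x+y$ and $\rho:=(\chi(s+v)-\chi(v))/s$. If
\begin{equation}\label{eq:hyp0}
\ell(2T)-\ell(2t)=\ell(s+v)-\ell(v)+\ln\frac{\cosh y}{\cosh x},
\end{equation}
then
\begin{equation}\label{eq:hyp1}
\chi(2T)-\chi(2t)>(\rho-\tanh x)\frac{t\sinh2x}{\sinh2t}+(\rho+\tanh y)\frac{T\sinh2y}{\sinh2T}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:23}
Let $2<\al<3$ and $\g\ge1$. Then \eqref{eq:H} implies \eqref{eq:crit}. Also, \eqref{eq:crit} holds with $\g=1$ if and only if $p\ge1/(\al-1)$.
\end{lemma}

The remaining lemmas concern exponential tilting. For $y\ge0$, let
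$$\psi(y):=\ln\E e^{y\xi_1},\qquad \hat p:=\hat p(y):=\frac{pe^y}{q+pe^y},\qquad\hat q:=1-\hat p.$$
Then $\psi'=\hat p-p=q\hat p\,(1-e^{-y})$ and $\psi''=\hat p\hat q$, so that
\begin{equation}\label{eq:psi}
\psi'(y)/\psi''(y)=yK_\infty(y).
\end{equation}
Also let
$$V(y):=\psi''(y)(1-e^{-y})^2=\frac{\hat q\,(\hat p-p)^2}{q^2\hat p}.$$

\begin{lemma}\label{lem:stab}
Let $p\le\frac12$, $m\ge m_\infty(p)$, $\la>0$, and $y_i\ge0$ with $\sum_{i=1}^ny_i^{2m}=n\la^{2m}$. Put $\Delta:=n\psi(\la)-\sum\psi(y_i)$ and $\Sigma:=\sum V(y_i)$. Then
$$\Delta\ge0\quad\text{and}\quad\Sigma+10.8\,\Delta\ge nV(\la)/55.$$
\end{lemma}

\begin{lemma}\label{lem:fourier}
Let $y_1,\dots,y_n\ge0$, not all zero, and $\Sigma:=\sum V(y_i)$. Let $\eta_i$ be independent $\Ber(\hat p(y_i))$ r.v.'s, and let $\phi(w):=(1+w/2)_+^2e^{-w}$. Then
$$\E\phi\Big(\sum y_i\eta_i-a\Big)\le\min\big(1,\sqrt{5.4/\Sigma}\,\big)\quad\forall a\in\R.$$
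\end{lemma}

\begin{lemma}\label{lem:binom}
Let $W$ be binomial with parameters $n,p$. For $\nu\in[0,n]$, put
$$I(\nu):=\nu\ln\frac\nu{np}+(n-\nu)\ln\frac{n-\nu}{nq},\qquad U(\nu):=\frac{(n-\nu)(\nu-np)_+^2}{nq^2\nu},$$
with $U(0):=0$. Then
$$\P^\lc(W\ge\nu)\ge\frac{e^{-I(\nu)}}{2\sqrt{8(U(\nu)+5/2)}}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications (IV)$\Rightarrow$(II)$\Rightarrow$(III) are immediate, and (III)$\Rightarrow$(I) is Lemma~\ref{lem:nec}. Lemma~\ref{lem:superm} gives (II)$\Rightarrow$(V). The converse holds because the partial sums of the $c_i\BS_i$ are admissible. None of these implications uses $(\al,p)\notin\TT$. It remains to prove (I)$\Rightarrow$(IV).

\emph{Case $\al=\infty$.} By \eqref{eq:psi}, condition (I) says that $\psi'(y)/y^\g$ is nonincreasing. Hence $\psi(y)$ is concave in $y^{2m}$, and $\exp\sum\psi(\la c_i)$ is Schur-concave in the $c_i^{2m}$.

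\emph{Case $\al=2$.} Here $K_2(z)=p+q\min(1,1/z)$, so $\ka_2=p$, and Lemma~\ref{lem:crit} applies.

\emph{Case $2<\al<\infty$, $p\ge\max(\frac12,\frac1{\al-1})$.} By Lemmas~\ref{lem:crit} and~\ref{lem:23}, (IV) holds for all $m\ge1$. Therefore $m_\al(p)=1$ by Lemma~\ref{lem:nec}. (For $\al=\infty$ and $p\ge\frac12$, the equality $m_\infty(p)=1$ follows from $K_\infty(z)\ge z^{-1}\sinh z$.)

\emph{Case $2<\al<\infty$, $p\le\frac12$.} It suffices to prove \eqref{eq:crit} for $\g=1/\ka_\al$. Suppose it fails, and take $\g,\delta,F$ from Lemma~\ref{lem:contact}. Regard $T,x,y,s,v$ as functions of $t$. By \eqref{eq:xy},
$$r_\pm:=\frac{\coth t\pm\delta}{\coth T\mp(q-p)}=\frac{\coth t\,\cosh y}{\coth T\,\cosh x}\,e^{\pm s}.$$
Differentiation gives
$$F'(t)=\frac{j\g\,(r_+^{1+j}-r_-^{1+j})}{\sinh^2T}-\frac{(1+j)(r_+^j-r_-^j)}{\sinh^2t}.$$
Both fractions are positive, and the logarithm of their ratio is
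$$\Lambda(t):=\ell(2t)-\ell(2T)+\ell(s+v)-\ell(v)+\ln\frac{\cosh y}{\cosh x}.$$
At the local minimum, therefore, $\Lambda=0$ and $\Lambda'\ge0$. The first relation is \eqref{eq:hyp0}. Since $x'=\sinh2x/\sinh2t$ and $y'=\g\sinh2y/\sinh2T$, the quantity $t\Lambda'(t)$ equals the right side of \eqref{eq:hyp1} minus its left side. This is negative by Lemma~\ref{lem:hyp}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below2}]
Take $c_{1,2}=1\pm\vp$, so that $s^{(m)}=1+O(\vp^2)$, and take $f(w)=(w-q+p)_+^\al$. As $\vp\downarrow0$,
\begin{align*}
\E f(c_1\xi_1+c_2\xi_2)&=p^2+pq\,\vp^\al,\\
\E f(s^{(m)}(\xi_1+\xi_2))&=p^2+O(\vp^2+\vp^{2\al}).
\end{align*}
The first expression is the larger one for small $\vp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:T}]
(i) By Lemma~\ref{lem:crit}, the $\g\ge1$ for which (IV) holds form an interval $[\g_0,\infty)$ with $\g_0\le1/p$. For $\tau=c^{\g_0}$ we have $p_0\le p\g_0(1-c)\le1-c$, and at least one of these inequalities is strict. So Lemma~\ref{lem:dual} applies with $a=1-c$, and it gives \eqref{eq:H} for $\g=\g_0$. Lemma~\ref{lem:23} shows that no smaller $\g\ge1$ satisfies \eqref{eq:H}, and it also gives the last assertion.

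(ii) Here $0<k<1$. The convex function $\zeta(w):=kw/2+(1+w)^{-k}-1$ vanishes at $0$ and is negative at $1$. So it has a unique positive root $z$, and $z>1$. Take $p:=(1+z)^{-k}$, so that $q=kz/2$.

The function $wK_\al(w)$ is convex on $[1,\infty)$, and at $w=z$ it has value $z$ and derivative $1$. Hence $K_\al\ge1$ on $[1,\infty)$. On $[0,1]$ the function $K_\al$ is concave, with $K_\al(0+)=1$. Thus $m_\al(p)=1$.

Next, let $\theta:=1/(k+1)\in(\frac12,1)$. The inequality $\zeta(4^\theta-1)>0$ is equivalent to $\theta\ln4>\ln\frac{2+2\theta}{2-\theta}$. This is true, because the right side is strictly convex on $[\frac12,1]$ and the two sides agree at the endpoints. So $1+z<4^\theta$, that is, $1+z<4p$.

Take $f\in\HH\al$ with $f''(w)=(1+zw)_+^k$. Take $c_{1,2}=1-\vp\pm d$ with $d^2=2\vp-\vp^2$, so that $s^{(1)}=1$. Since $f$ vanishes near $-1$, for small $\vp\ge0$ we have
$$\Phi(\vp):=\E f(c_1\xi_1+c_2\xi_2-q+p)=p^2f(1-2q\vp)+pq\sum_\pm f\big((p-q)\vp\pm d\big).$$
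In the Taylor expansion of $\Phi$, the coefficient of $\vp$ is $2pq(1-K_\al(z))=0$. The coefficient of $\vp^2$ is
$$2pq^2+pq\big[(p-q)^2-1+2(p-q)kz+\tfrac13k(k-1)z^2\big]=\tfrac23pq^2(4p-1-z)>0.$$
So (III) fails for $m=1$. By Theorem~\ref{th:main}, this forces $(\al,p)\in\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
Let $m\ge m_\infty(p)$. For $p\ge\frac12$, apply Corollary~\ref{cor:tail} with $\al=3$. So let $p<\frac12$. By stopping, it suffices to bound $\P(S_n\ge x)$. The case $s^{(m)}=0$ is trivial. Otherwise, rescale so that $s^{(m)}=\sqrt{pq}$, and let $a_i:=c_i/\sqrt{pq}$. Then $\sum a_i^{2m}=n$, and $T_n$ is distributed as $W-np$.

Suppose first that $0<x<nq$. Choose $\la>0$ with $n\psi'(\la)=x$, and put $y_i:=\la a_i$ and $\nu:=np+x$. Then $I(\nu)=\la x-n\psi(\la)$ and $U(\nu)=nV(\la)$. By Lemma~\ref{lem:superm}, exponential tilting, and Lemma~\ref{lem:fourier},
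\begin{align*}
\P(S_n\ge x)&\le\E\Big(1+\tfrac\la2\Big(\sum a_i\xi_i-x\Big)\Big)_+^2\\
&=e^{\sum\psi(y_i)-\la x}\,\E\phi\Big(\sum y_i(\eta_i-p)-\la x\Big)\\
&\le e^{-I(\nu)}e^{-\Delta}\min\big(1,\sqrt{5.4/\Sigma}\,\big).
\end{align*}
By Lemma~\ref{lem:stab},
$$e^{2\Delta}\max\Big(1,\frac\Sigma{5.4}\Big)\ge\max\Big(1,\frac{\Sigma+10.8\Delta}{5.4}\Big)\ge\max\Big(1,\frac{U(\nu)}{297}\Big).$$
Lemma~\ref{lem:binom} now gives \eqref{eq:tail} with the constant $2\sqrt{8\cdot299.5}<100$.

For $x\le0$, Lemma~\ref{lem:binom} at $\nu=np$ and the monotonicity of $\P^\lc$ show that the right side of \eqref{eq:tail} exceeds $1$. Next, $\sum a_i\xi_i\le nq$, so Lemma~\ref{lem:superm} gives $S_n\le nq$ almost surely. This settles $x>nq$. Finally, the bound just obtained includes $\P(S_n\ge x)\le e^{-I(np+x)}$. Letting $x\uparrow nq$ gives $\P(S_n\ge nq)\le p^n=\P(T_n\ge nq)$.

Now let $m<m_\infty(p)$. By Theorem~\ref{th:main}, there are $c_1,c_2$ and $\la>0$ with
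$$r:=\E e^{\la(c_1\BS_1+c_2\BS_2)}/\E e^{\la T_2}>1.$$
Let $n=2i$, and repeat each of $c_1,c_2$ exactly $i$ times. This does not change $s^{(m)}$. The weighted sum $S_n$ takes at most $(i+1)^2$ values. Also, $e^{-\la x}\E e^{\la T_n}$ is a log-concave majorant of the tail of $T_n$. A tail bound with constant $C$ would thus imply
$$r^i=\E e^{\la S_n}/\E e^{\la T_n}\le C(i+1)^2$$
for all $i$, which is impossible.
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs2}

\begin{proof}[Proof of Lemma~\ref{lem:superm}]
By shift-invariance, we can replace the differences one at a time, starting with the last. So it suffices to show that $\E_{i-1}(X_i-t)_+^2\le\E(c_i\BS_i-t)_+^2$ for all $t$. Under \eqref{eq:adm2}, convexity and monotonicity allow us to replace $X_i$ by the zero-mean r.v.\ on $\{-A_{i-1},B_{i-1}\}$, which satisfies \eqref{eq:adm1}.

Assume \eqref{eq:adm1} with $c_i>0$, the case $c_i=0$ being trivial. Put $a:=c_i\sqrt{p/q}$ and $b:=c_i\sqrt{q/p}$. Since $\E_{i-1}X_i\le0$, we have $\E_{i-1}(X_i-t)_+^2\le c_i^2+t^2$ for all $t$. This is the claim for $t\le-a$. For $-a<t<b$, use $(X_i-t)_+\le\frac{b-t}{a+b}(X_i+a)_+$ to get the bound $p(b-t)^2$, as required. For $t\ge b$, both sides vanish.
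\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nec}]
Let $f(w)=(1+zw)_+^\al$, or $f(w)=e^{zw}$ if $\al=\infty$. Take $c_{1,2}=1\pm\vp$, so that $s^{(m)}=1+\g\vp^2/2+o(\vp^2)$. With $\Phi_0:=q^2f(-1)+2pqf(0)+p^2f(1)$, we have
\begin{align*}
\E f(c_1\xi_1+c_2\xi_2-q+p)&=\Phi_0+pqf''(0)\vp^2+o(\vp^2),\\
\E f(s^{(m)}(\xi_1+\xi_2)-q+p)&=\Phi_0+pqf''(0)\,\g K_\al(z)\,\vp^2+o(\vp^2).
\end{align*}
Thus (III) implies $\g K_\al(z)\ge1$ for all $z>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Schur-concavity can be checked two coordinates at a time \cite{mo}. By conditioning and shift-invariance, it suffices to consider $\Phi(a,b):=\E(a\xi_1+b\xi_2-t)_+^\al$. This function is Schur-concave in $(a^{2m},b^{2m})$ exactly when $a^{-\g}\partial_a\Phi\le b^{-\g}\partial_b\Phi$ for $a>b>0$. With $c=b/a$ and $u=-(t+pa+pb)/a$, we have
$$\partial_a\Phi=\al pq\,a^{k+1}N,\qquad\partial_b\Phi=\al pq\,a^{k+1}D.$$
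This gives \eqref{eq:crit}.

Let $h_1\le h_2\le h_3$ be the averages of $g'(u+\cdot)\ge0$ over $[0,c]$, $[c,1]$ and $[1,1+c]$. Then
\begin{equation}\label{eq:avg}
D=c\,(qh_1+ph_3),\qquad N-D=(1-c)h_2.
\end{equation}
Consequently,
\begin{equation}\label{eq:crude}
N\le\Big(1+\frac{1-c}{pc}\Big)D\le\min\Big(c^{-1/p},\frac1{pc}\Big)D,
\end{equation}
where we used Bernoulli's inequality. This settles the case $\g\ge1/p$.

By \eqref{eq:avg}, $cN\le D$ is equivalent to $h_2\le qh_1+ph_3$, and the right side is nondecreasing in $p$. If $\al\ge3$, then $g'$ is convex, and so $h_2\le(h_1+h_3)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Since $a>p_0$, there is a $u>-c$ such that reweighting the law of $Z$ proportionally to $Z^k$ gives mass $a$ to its upper value. The exponents $k+1$ and $1+j$ are conjugate. So the equality case of H\"older's inequality gives
$$u+c+a=\|Z\|_{k+1}\,J(a,p_0)^{1/(1+j)}.$$
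Now reweight $Y$ so that its upper value has mass $a+c$. H\"older's inequality gives
$$u+c+a\le\|Y_+\|_{k+1}\,J(a+c,p_1)^{1/(1+j)}.$$
It remains to note that $\|Y_+\|_{k+1}\le\|Z\|_{k+1}$, by \eqref{eq:YZ}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contact}]
\emph{Step 1: an extremal point exists.} For $u\le-1$ we have $N=D$, and for $u\ge-1$ we have $D>0$. Let
$$\g:=\sup\Big\{\frac{\ln(N/D)}{\ln(1/c)}\colon 0<c<1,\ u\ge-1\Big\},$$
so that $\g>1/\ka_\al\ge1$ by assumption. By \eqref{eq:avg},
$$\frac ND=1+\frac{1-c}c\cdot\frac{h_2}{qh_1+ph_3}.$$
In the last ratio we may average $((u+\cdot)_+/(u+2))^k$ instead of $g'(u+\cdot)$. Hence the quotient defining $\g$ extends continuously to $(0,1]\times[-1,\infty]$. It equals $0$ at $u=-1$ and $1$ at $u=\infty$. At $c=1$ with $-1<u<\infty$, it equals $1/K_\al(1/(1+u))\le1/\ka_\al$. By \eqref{eq:crude}, it is at most $1+\ln p/\ln c$, which tends to $1$ as $c\downarrow0$.

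So $\g$ is finite and is attained at some $c\in(0,1)$, $u\in(-1,\infty)$. Fix this point and put $\tau:=c^\g$. The function $D-\tau N$ of $u$ is nonnegative and differentiable, and it vanishes at this point. Thus
\begin{equation}\label{eq:touch}
\E Y_+^{k+1}=\E Z_+^{k+1},\qquad\E Y_+^k=\E Z_+^k=:H>0.
\end{equation}

\emph{Step 2: the dual variables.} Let $w_0<w_1<w_2<w_3$ denote $u$, $u+c$, $u+1$, $u+1+c$. Reweight the laws of $Y$ and $Z$ by $w_+^k/H$. Let $P_1$ and $P_0$ be the resulting masses at $w_2$ and $w_3$. By \eqref{eq:touch}, the reweighted laws have the same mean, so $P_1=P_0+c$. In particular $P_0<1$, whence $w_1>0$ and $P_0>p_0$. Write
$$P_0=P(1-c),\qquad P_1=P+Qc,\qquad P\in(0,1],\quad Q:=1-P.$$
Note that $P=1$ if $u\le0$. By \eqref{eq:touch},
$$J(P_1,p_1)=\E Y_+^{k+1}/H^{1+j}=J(P_0,p_0).$$

Now vary $c=e^{-2t}$, keeping $P$ and $\g$ fixed, with $\tau=e^{-2T}$. By Lemma~\ref{lem:dual}, $J(P+Qc,p_1)-J(P(1-c),p_0)$ stays nonnegative near the original point. Put $\delta:=P-Q$. Since $\omega$ is multiplicative and homogeneous of degree one, this difference equals
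$$\omega(1-c,1-\tau)\,\big[\tfrac12F(t)-\omega(P,p)+\omega(Q,q)\big].$$
Here we used $(P+Qc)/(1-c)=\frac12(\coth t+\delta)$ and its three analogues. So $F$ has a local minimum at the original point.

\emph{Step 3: the constraints.} At that point, define $x,y,s,v$ by \eqref{eq:xy}. Clearly $x\le t$ and $y\ge0$. Moreover,
$$e^{2x}=\frac{P+Qc}{Q+Pc},\qquad e^{2s}=\frac{P_1/p_1}{(1-P_0)/(1-p_0)}=\Big(\frac{w_2}{w_1}\Big)^k,\qquad e^{2v}=\frac{w_2}{w_1}.$$
It remains to show that $0<x\le v+y$; the first inequality also gives $\delta>0$. If $u\le0$, then $x=t$ and $w_2/w_1\ge1/c$, so $0<x\le v$.

Let $u>0$. The two reweighted laws give equal integrals to $1$, $w$ and $w^{-k}$. Let $\varphi(w)$ be the second divided difference of $w^{-k}$ at the nodes $w_0,w,w_3$. The function $(w-w_0)(w-w_3)\varphi(w)$ is $w^{-k}$ minus an affine function, so it too has equal integrals. This gives
$$e^{2x}=\varphi(w_1)/\varphi(w_2).$$
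A second divided difference is half the mean of the second derivative over uniformly random convex combinations of the nodes. Hence $\varphi$ is positive and strictly decreasing, and $x>0$. If $k\le1$, then $v\ge s\ge x$, and we are done.

Let $k>1$. The explicit formula for divided differences shows that $w_0ww_3\varphi(w)$ is the second divided difference of $r^{k+1}$ at $1/w_0,1/w,1/w_3$. It is therefore a positive constant times $\Omega(1/w_0,1/w,1/w_3)$, where
$$\Omega(a_1,a_2,a_3):=\E(\theta_1a_1+\theta_2a_2+\theta_3a_3)^{k-1}$$
and $(\theta_i)$ is uniform on the simplex. The function $\Omega$ is symmetric, increasing, and convex in $(\ln a_i)$. With $r_i:=1/w_i$ we have $r_0>r_1=e^{2v}r_2$, and so
\begin{align*}
\Omega(r_0,r_1,r_3)&\le\Omega(e^vr_0,e^{-v}r_1,r_3)\\
&\le\Omega(e^vr_0,e^vr_2,e^vr_3)=e^{(k-1)v}\,\Omega(r_0,r_2,r_3).
\end{align*}
Thus $2x\le(k+1)v=s+v$, which is $x\le v+y$.
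\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyp}]
The function $\ell$ is increasing and convex. Define $G$ on $[0,\infty)$ by $G(\ell(u))=\chi(u)$. At $L=\ell(u)$,
$$G'(L)-1=\frac{\sinh^2u-u^2}{\frac u2\sinh2u-\sinh^2u},\qquad e^L(G'(L)-1)=\frac{\sinh^2u-u^2}{u^2\cosh u-u\sinh u}.$$
All numerators and denominators here are series in $u^{2i}$, $i\ge2$, with positive coefficients. The ratios of the coefficients are $1/(i-1)$ in the first fraction and $2^{2i-3}/(i(i-1))$ in the second. The former sequence decreases from $1$, and the latter increases. A quotient of such series inherits the monotonicity of the coefficient ratios. Therefore
\begin{equation}\label{eq:G}
\begin{gathered}
1<G'\le2,\qquad G'\text{ is strictly decreasing},\\
e^L(G'(L)-1)\text{ and }e^LG'(L)\text{ are strictly increasing}.
\end{gathered}
\end{equation}

\emph{Step 1: reduction to $t=x$.} Let $\theta>0$ be the common value of the two sides of \eqref{eq:hyp0}. It depends only on $x,y,v$. Multiply \eqref{eq:hyp1} by $e^L$, where $L=\ell(2t)$. The right side becomes
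$$\tfrac12(\rho-\tanh x)\sinh2x+\tfrac12e^{-\theta}(\rho+\tanh y)\sinh2y,$$
which does not involve $t$. The left side becomes $e^L(G(L+\theta)-G(L))$, which increases with $L$ by \eqref{eq:G}. So we may take $t=x$.

Put
$$\si:=\ell(s+v)-\ell(v),\qquad L_0:=\ell(x)+\si,\qquad\eta:=ye^{\ell(y)-L_0}.$$
By convexity, $\si\ge\ell(s)>\ell(y)$, so $\eta\le y$. We use the identities
$$\ell(2u)=\ell(u)+\ln\cosh u,\qquad\chi(2u)=\chi(u)+u\tanh u.$$
They turn the claim into
\begin{equation}\label{eq:claim}
G(L_0+\ln\cosh y)-\chi(x)>\rho(x+\eta)+\eta\tanh y.
\end{equation}

\emph{Step 2: the last term.} Since $L_0>\ell(y)$, \eqref{eq:G} gives
$$G(L_0+\ln\cosh y)-G(L_0)\ge e^{\ell(y)-L_0}\big(\chi(2y)-\chi(y)\big)=\eta\tanh y,$$
with strict inequality if $y>0$. Also $G(\ell(v)+\si)-G(\ell(v))=\rho s$. Hence
$$G(L_0)-\chi(x)=\rho s-\mathcal R,\qquad\mathcal R:=\int_{\ell(v)}^{\ell(x)}\big(G'(L)-G'(L+\si)\big)\,dL.$$
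To prove \eqref{eq:claim}, it now suffices to show that $\mathcal R\le\rho(y-\eta)$, with strict inequality if $y=0$.

\emph{Step 3: the remainder.} If $x\le v$, then $\mathcal R\le0$, as required. If $y=0$, then $x\le v$ by assumption, and $x=v$ would give $\theta=0$. So $x<v$ and $\mathcal R<0$ in that case.

Let $x>v$. By \eqref{eq:G},
$$G'(L)-G'(L+\si)\le(1-e^{-\si})(G'(L)-1)\le(1-e^{-\si})\min\big(1,\tfrac12G'(L)\big).$$
Next, $\ell(x)-\ell(v)\le(x-v)\ell'(x)\le y\ell'(x)$ and $\chi(x)=x\ell'(x)$. Also $\ell'(x)\le\ell'(s+v)\le\rho$, because $\rho s=(s+v)\ell'(s+v)-v\ell'(v)$. Integration therefore gives
$$\mathcal R\le\rho\,(1-e^{-\si})\min(y,x/2).$$
On the other hand, $y-\eta=y\,(1-e^{-(\si+\ell(x)-\ell(y))})$. If $x\ge y$, this is at least $y(1-e^{-\si})$. If $x<y$, then $\ell(y)\le\frac ys\ell(s)\le\frac ys\si$, and so
$$y-\eta\ge y\,(1-e^{-x\si/s})\ge\frac{xy}s(1-e^{-\si})\ge\frac x2(1-e^{-\si}).$$
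In both cases $\mathcal R\le\rho(y-\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:23}]
Fix $c$, put $\tau=c^\g\le c$, and assume \eqref{eq:H}. That inequality says that $J(1-c,p_0)\le p_1^{-j}$. Since $u+1=c(u+c)+(1-c)(u+1+c)$, H\"older's inequality gives
$$p_1g(u+1)\le p_1J(1-c,p_0)^k\,\E g(Z)\le\E g(Z).$$
For $u\le0$ the left side is $\E g(Y)$, and so $\tau N\le D$.

Suppose that $N/D>1/\tau$ for some $u>0$. As $N/D\to1/c$ when $u\to\infty$, the ratio attains its maximum $1/\tau'>1/c$ at some $u>0$. Form $Y$ and $Z$ with $\tau'$ in place of $\tau$. As in \eqref{eq:touch}, the function $\theta\mapsto\E Z^\theta-\E Y^\theta$ vanishes at $k$ and $k+1$, and it also vanishes at $0$. It is a combination of four distinct exponentials, so it has at most three real zeros, counted with multiplicity. It is positive for large $\theta$. Hence it is negative on $(k,k+1)$, which contains $1$. But $\E Z-\E Y=c-\tau'>0$. This contradiction proves \eqref{eq:crit}.

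Now let $\g=1$. At $u=0$, as $c\downarrow0$, we have $N\to1$ and $D/c\to p(k+1)$. So $p\ge1/(k+1)$ is necessary. For sufficiency, by Lemma~\ref{lem:crit} we may take $p=1/(k+1)=j/(1+j)$. Then \eqref{eq:H} says that $\zeta(c)\ge\zeta(0)$, where
$$\zeta(c):=\frac{(p+qc)^{-j}-c^{1+j}(q+pc)^{-j}}{1-c}.$$
Using $jq=p$, we find that
$$(1-c)^2\zeta'(c)=c\,(p+qc)^{-j-1}-c^j(q+pc)^{-j-1}.$$
This is nonnegative if and only if $(q+pc)/(p+qc)\ge c^{p-q}$. With $c=e^{-2t}$, the last inequality becomes $(p-q)\tanh t\le\tanh((p-q)t)$. It holds by the concavity of $\tanh$, since $0<p-q<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let
$$d(y):=\psi(\la)-\psi(y)+\psi'(\la)\frac{y^{\g+1}-\la^{\g+1}}{(\g+1)\la^\g}.$$
By \eqref{eq:psi}, $\psi'(y)/y^\g$ is nonincreasing. So $d\ge0$ everywhere and $d'\ge0$ on $[\la,\infty)$. Also $\Delta=\sum d(y_i)\ge0$.

Let $R:=V/\psi$. We have
$$V'/\psi'=(\hat q/q)\,\big[2-(1-e^{-y})(1+2\hat p)\big].$$
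This starts at $2$, decreases as long as it is positive, and then stays negative. Hence $R$ is nonincreasing and $R\le2$. We shall prove that
\begin{equation}\label{eq:point}
V(y)+10\,d(y)\ge R(\la)\psi(y)/55\quad\forall y\ge0.
\end{equation}
Summing over the $y_i$ then gives $\Sigma+10\Delta\ge(nV(\la)-2\Delta)/55$, which implies the lemma.

Put $y_0:=\ln(q/p)\ge0$ and $y_*:=\max(\la,y_0+2)$. At $y=y_0+a$,
$$\psi'/\psi''=\sinh a+(q-p)(1+\cosh a).$$
Taking $a=0$ and using $\g\psi'/\psi''\ge y$, we get $2\g(q-p)\ge y_0$. So for $a\ge2$,
$$\g\psi'/\psi''\ge\sinh a+\tfrac12y_0(1+\cosh a)\ge1.8\,y.$$
It follows that $d''=\frac\g y(d'+\psi')-\psi''\ge0.8\,\psi''$ on $[y_*,\infty)$.

Since $(\ln\psi'')'\ge-1$, for $r\ge0$ both $\psi''(y_*+r)$ and $V(y_*+r)$ are at least $e^{-r}V(y_*)$. Integrating $d''$ twice gives
$$(V+10d)(y_*+r)\ge V(y_*)(9e^{-r}-8+8r)\ge V(y_*)(\tfrac34+r).$$
The last step uses $\min_r(9e^{-r}+7r)=7+7\ln\frac97>8.75$.

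Next, $q\tanh(a/2)\le\psi'(y_0+a)\le q$ for $a\ge0$. So $\psi(y_*)\ge2q\ln\cosh1>\frac34q$, and $\psi(y_*+r)\le\psi(y_*)(1+\frac43r)$. Thus $V+10d\ge\frac34R(y_*)\psi$ on $[y_*,\infty)$. The same bound holds on $[0,y_*]$, because $R$ is nonincreasing.

This proves \eqref{eq:point} if $y_*=\la$. Otherwise $y_*=y_0+2$. At this point,
$$\psi=\int_p^{\hat p}\frac{r-p}{r(1-r)}\,dr\le\frac{\hat p-p}{\hat p}\ln\frac q{\hat q}.$$
With $b:=\hat q/q\ge1/(1+e^2)$, we obtain
$$R(y_*)\ge\frac{b(1-b)}{\ln(1/b)}=\int_1^2b^\theta\,d\theta>0.049.$$
Hence $\frac34R(y_*)>\frac2{55}\ge R(\la)/55$, and \eqref{eq:point} follows again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Clearly $0\le\phi\le1$. Discard the indices with $y_i=0$. The Fourier transform of $\phi$ has modulus $\frac{e^2}2\mu(\theta)$, where $\mu(\theta):=(1+\theta^2)^{-3/2}$. The characteristic function of $y_i\eta_i$ has modulus at most $\exp(-2\psi''(y_i)\sin^2(\theta y_i/2))$. Apply Fourier inversion, and then H\"older's inequality with weights $V(y_i)/\Sigma$. The expectation is at most
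$$\frac{e^2}{4\pi}\max_i\int_\R\mu(\theta)e^{-2b_i\sin^2(\theta y_i/2)}\,d\theta,\qquad b_i:=\frac\Sigma{(1-e^{-y_i})^2}.$$

The function $\mu$ is unimodal, with maximum $1$ and integral $2$. So the sum of its translates by the multiples of $2\pi/y_i$ is at most $1+y_i/\pi$. On $|\theta|\le\pi/y_i$ we have $|\sin(\theta y_i/2)|\ge|\theta|y_i/\pi$. The $i$th integral is therefore at most
$$\Big(1+\frac{y_i}\pi\Big)\frac\pi{y_i}\sqrt{\frac\pi{2b_i}}\le\frac{\pi^{3/2}}{\sqrt{2\Sigma}},$$
where we used $1-e^{-y}\le y/(1+y/2)$. Finally, $e^4\pi/32<5.4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binom}]
Let $G_i:=\P(W\ge i)$. We first show that
\begin{equation}\label{eq:Gi}
G_i\ge e^{-I(i)}/\sqrt{8(U(i)+2)},\qquad i=0,\dots,n.
\end{equation}
For $i=n$ we have $G_n=e^{-I(n)}$. For $i\le np$ we have $G_i\ge\frac12$, since $W$ has a median that is at least $\lfloor np\rfloor$ \cite{kb}.

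For $np<i<n$, we adapt Birnbaum's argument for the normal tail \cite{birn}. Apply the identity $\E(W-np)h(W)=q\E W(h(W)-h(W-1))$ to $h(w)=\mathbf 1_{w\ge i}$ and to $h(w)=(w-i)_+$. With $a:=i-np$, this gives
\begin{gather*}
\mu:=\E(W-np)\mathbf 1_{W\ge i}=iq\P(W=i),\\
\E(W-np)^2\mathbf 1_{W\ge i}=(a-p)\mu+npq\,G_i.
\end{gather*}
By the Cauchy--Schwarz inequality, $\mu^2\le a\mu G_i+npq\,G_i^2$. Hence $\mu^2\le(a^2+2npq)G_i^2$. We also have the standard bound $\P(W=i)\ge e^{-I(i)}\sqrt{n/(8i(n-i))}$; see \cite[Chapter~10, Lemma~7]{ms}. Together these give
$$\frac{e^{-2I(i)}}{G_i^2}\le8\Big(U(i)+2\,\frac{(n-i)p}{iq}\Big)\le8(U(i)+2),$$
which is \eqref{eq:Gi}.

Now let $\nu=i+\theta$ with $0\le i<n$ and $0\le\theta\le1$. By log-concavity, $\P^\lc(W\ge\nu)\ge G_i^{1-\theta}G_{i+1}^\theta$. Since $I''(\nu)\le1/\theta+1/(1-\theta)$, the function $I(i+\theta)-\theta\ln\theta-(1-\theta)\ln(1-\theta)$ is concave in $\theta$. So
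$$(1-\theta)I(i)+\theta I(i+1)\le I(\nu)+\ln2.$$
For $\nu=n\hat p(y)$ and $w=1-e^{-y}$, we have $U'(\nu)=(1-2\hat p)w^2+2w(1-w)\in[-1,1]$. Thus $U$ is $1$-Lipschitz on $[0,n]$, and
$$(1-\theta)U(i)+\theta U(i+1)\le U(\nu)+\tfrac12.$$
The lemma follows from \eqref{eq:Gi} and the inequality between arithmetic and geometric means.
\end{proof}

\end{document}
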